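# A short proof of the random Kakutani fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the random Kakutani theorem of Tu, Mu, Guo, Yang and Sun directly from Brouwer's theorem for an ordinary simplex. We construct one sequence by nearest-neighbour interpolation and show that each of its random cluster points is a fixed point. No random fixed point theorem, random total boundedness or measurable selection theorem is used. A short supplement answers the two open problems posed by those authors.

## 1. Introduction

Tu, Mu, Guo, Yang and Sun [1, Theorem 2.9] proved the following extension of the theorems of Kakutani [2] and Bohnenblust–Karlin [3]. The terms are defined in Section 2.

**Theorem 1.** *Let $G$ be a nonempty, random sequentially compact, $L^0$-convex subset of a random normed module $E$. Let $F:G\to 2^G\setminus\{\emptyset\}$ be $\sigma$-stable and $\mathcal T_c$-upper semicontinuous, with closed $L^0$-convex values. Then $x\in F(x)$ for some $x\in G$.*

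### Previous work

The only earlier proof known to me is the one in [1]. It has three layers.

1. It uses the noncompact Schauder theorem of Guo, Wang, Xu, Yuan and Chen [4, Theorem 2.12], which rests on the random Brouwer theorem. The complete proof of the latter in [5], following work of Drapeau, Karliczek, Kupper and Streckfuß [6], develops $L^0$-simplicial subdivisions and a random Sperner lemma.
2. It uses the equivalence of random sequential compactness with random total boundedness plus completeness, and with stable sequential compactness [4, 7].
3. It builds Schauder-type maps on each stratum of each random $1/n$-net, glues their fixed points, and takes a limit along a net indexed by random integers.

There are other routes to single-valued results. Ponosov [8] treats a finite-dimensional case through a representation theorem for local operators and a measurable selection theorem. Guo, Mu and Tu [9] recently obtained a random KKM principle and deduced random Fan–Browder and Tychonoff theorems. That work also starts from the random Brouwer theorem, together with the theory of stable compactness [10].

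### What is new

Section 3 proves Theorem 1, at full strength, without any of the three layers. Apart from the definitions and elementary measure theory, its only input is the following.

> **Brouwer's theorem.** Every continuous self-map of $\Delta=\{t\in\mathbb R^n: t_i\ge0,\ \sum_i t_i=1\}$ has a fixed point.

The simplification comes from never approximating the whole of $G$. Given $x_1,\dots,x_n$ and values $y_i\in F(x_i)$, we choose $x_{n+1}$ to be an average of those $y_i$ whose base points $x_i$ are almost nearest to $x_{n+1}$ itself. When the sequence returns close to a cluster point $x$, these neighbours are also close to $x$. Hence $x_{n+1}$ is close to $F(x)$. Compactness is used once, to produce $x$.

Section 4 is not needed for Theorem 1. It changes one step of the proof to answer [1, Problem 4.2] affirmatively, and it answers [1, Problem 4.5] negatively.

Several ingredients are classical. Interpolating chosen values of $F$ goes back to Kakutani [2] and Nikaidô [11] and is also used in [1]. The map in Lemma 2 is modelled on the Schauder projection and on Nash's map [12]. Choosing the first admissible point of a countable set is a standard device, as in [13]. Adding the solution of each finite problem to the data of the next is familiar from cutting-plane methods [14].

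## 2. Definitions

We use the definitions of [1]. Fix a probability space $(\Omega,\mathcal F,P)$ and $\mathbb K\in\{\mathbb R,\mathbb C\}$. Let $L^0$ be the algebra of $\mathbb K$-valued random variables modulo almost sure equality. Write $L^0_+$ for its nonnegative elements and $L^0_{++}$ for its almost surely strictly positive elements. All relations between random variables, including strict inequalities, are meant to hold almost surely.

A *random normed module* is an $L^0$-module $E$ with a map $\|\cdot\|:E\to L^0_+$ such that, for $\xi\in L^0$ and $u,v\in E$,
$$\|\xi u\|=|\xi|\,\|u\|,\qquad \|u+v\|\le\|u\|+\|v\|,\qquad \|u\|=0\Rightarrow u=0 .$$
A subset is *$L^0$-convex* if it contains every finite sum $\sum_i\lambda_iu_i$ of its elements $u_i$ with weights $\lambda_i\in L^0_+$, $\sum_i\lambda_i=1$. By the usual induction, it is equivalent to require this for two terms.

**Topologies.** The balls
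$$B(x,r)=\{z\in E:\|z-x\|<r\},\qquad r\in L^0_{++},$$
form a base of open neighbourhoods of $x$ for the topology $\mathcal T_c$. We write $\mathcal T_P$ for the coarser, metrizable topology in which $z_k\to x$ means $\|z_k-x\|\to0$ in probability. In [1] it is called $\mathcal T_{\varepsilon,\lambda}$. "Closed" will mean $\mathcal T_c$-closed, which is the weaker of the two possible hypotheses.

For either topology, $F$ is *upper semicontinuous* if, for every $x\in G$ and every neighbourhood $U$ of $F(x)$, we have $F(z)\subseteq U$ for all $z\in G$ in some neighbourhood of $x$.

**Stability.** For an event $A$, "$u=v$ on $A$" means $1_Au=1_Av$. It implies $\|u-z\|=\|v-z\|$ on $A$ for every $z\in E$. A *random index* is a random variable $N$ with values in $\{1,2,\dots\}$. For a sequence $(u_n)$ in $E$, let $u_N$ denote the element equal to $u_n$ on $\{N=n\}$ for every $n$. It is unique if it exists.

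A set $S$ is *$\sigma$-stable* if $u_N$ exists and lies in $S$ for every sequence $(u_n)$ in $S$ and every random index $N$. The map $F$ is *$\sigma$-stable* if $G$ and $F(G)$ are $\sigma$-stable and always $F(x_N)=\{y_N: y_n\in F(x_n)\text{ for all }n\}$. We need only one inclusion:
$$y_n\in F(x_n)\text{ for all }n\quad\Longrightarrow\quad y_N\in F(x_N).\tag{S}$$
Taking $(x_n)$ constant shows that each $F(x)$ is $\sigma$-stable.

**Compactness.** The $\sigma$-stable set $G$ is *random sequentially compact* if, for every sequence $(x_n)$ in $G$, there are $x\in G$ and random indices $N_1<N_2<\cdots$ with $\|x_{N_k}-x\|\to0$ in probability. Since a subsequence then converges almost surely and $N_k\ge k$, we get
$$\liminf_{n\to\infty}\|x_n-x\|=0\quad\text{almost surely}.\tag{C}$$
We call any $x\in G$ satisfying (C) a *random cluster point* of $(x_n)$.

## 3. The proof

**Lemma 2.** *Let $x_1,\dots,x_n,y_1,\dots,y_n\in E$, and let $\eta>0$ be real. There are $\lambda_1,\dots,\lambda_n\in L^0_+$ with sum $1$ such that $z=\sum_i\lambda_iy_i$ satisfies, for every $i$,*
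$$\|z-x_i\|<\min_j\|z-x_j\|+\eta\quad\text{on }\{\lambda_i>0\}.$$

*Proof.* Let $Q$ be the countable set of rational points of $\Delta$. For $q\in Q$ put $z_q=\sum_jq_jy_j$, and fix a representative $g_i(q,\cdot)$ of $\|z_q-x_i\|$. For $\omega$ outside a single null set,
$$|g_i(q,\omega)-g_i(q',\omega)|\le\sum_j|q_j-q'_j|\,\|y_j\|(\omega)\qquad\text{for all }q,q'\in Q\text{ and all }i.$$
Fix such an $\omega$. Each $g_i(\cdot,\omega)$ is Lipschitz on $Q$, so it extends continuously to $\Delta$. The continuous functions
$$h_i(t)=\max\Big\{0,\ \eta+\min_jg_j(t,\omega)-g_i(t,\omega)\Big\}$$
have sum at least $\eta$. By Brouwer's theorem, some $t\in\Delta$ satisfies $t_i=h_i(t)/\sum_jh_j(t)$ for all $i$. Hence
$$g_i(t,\omega)<\min_jg_j(t,\omega)+\eta\quad\text{whenever }t_i>0.\tag{1}$$
These inequalities are strict, so (1) also holds at a nearby point of $Q$ with the same zero coordinates as $t$.

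Fix an enumeration of $Q$. Let $\lambda(\omega)$ be the first point of $Q$ satisfying (1), and let $\lambda$ be constant on the exceptional null set. For each fixed point of $Q$, condition (1) defines an event, so $\lambda$ is measurable. On $\{\lambda=q\}$ we have $z=z_q$ and thus $\|z-x_i\|=g_i(q,\cdot)$. So (1) is the required inequality. ∎

**Proof of Theorem 1.**

*Step 1: the sequence.* Start from any $x_1\in G$. Once $x_n$ is defined, pick any $y_n\in F(x_n)$ and apply Lemma 2 with $\eta=1/n$. This gives a point
$$x_{n+1}=\sum_{i\le n}\lambda^n_iy_i,$$
which lies in $G$ by $L^0$-convexity, such that for all $i,m\le n$,
$$\|x_{n+1}-x_i\|<\|x_{n+1}-x_m\|+\tfrac1n\quad\text{on }\{\lambda_i^n>0\}.\tag{2}$$
Let $x\in G$ be a random cluster point of $(x_n)$, and let $\varepsilon\in L^0_{++}$ be arbitrary. We show that $F(x)$ meets $B(x,2\varepsilon)$. Since $F(x)$ is closed, this proves $x\in F(x)$.

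*Step 2: upper semicontinuity.* We claim that there are $\delta\in L^0_{++}$ and $w_1,w_2,\ldots\in F(x)$ such that, for every $i$,
$$\|y_i-w_i\|<\varepsilon\quad\text{on }A_i:=\{\|x_i-x\|<\delta\}.\tag{3}$$
Choose $\delta$ so that the open set $F(x)+B(0,\varepsilon)$ contains $F(z)$ for all $z\in G\cap B(x,\delta)$, and fix $y\in F(x)$. The point $1_{A_i}x_i+1_{A_i^c}x$ lies in $G\cap B(x,\delta)$. By (S),
$$1_{A_i}y_i+1_{A_i^c}y\ \in\ F(1_{A_i}x_i+1_{A_i^c}x)\ \subseteq\ F(x)+B(0,\varepsilon).$$
This provides $w_i$.

*Step 3: the estimate.* Put $v_n=\sum_{i\le n}\lambda_i^nw_i$. Then $v_n\in F(x)$ by $L^0$-convexity, and
$$\|x-v_n\|\le\|x-x_{n+1}\|+\sum_{i\le n}\lambda_i^n\|y_i-w_i\|.\tag{4}$$
The relations (C), (2), (3), (4) and the triangle inequalities among $x,x_1,x_2,\dots$ are countable in number. So we may choose representatives and work at a fixed $\omega$ outside a single null set.

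At this $\omega$, let $r=\min\{\varepsilon,\delta/4\}>0$. By (C) there are integers $m\le n$ with
$$\|x_m-x\|<r,\qquad\|x_{n+1}-x\|<r,\qquad 1/n<r.$$
If $\lambda_i^n>0$, then (2) gives
$$\|x_i-x\|<\|x_i-x_{n+1}\|+r<\|x_m-x_{n+1}\|+2r<4r\le\delta,$$
and so $\|y_i-w_i\|<\varepsilon$ by (3). Now (4) gives $\|x-v_n\|<2\varepsilon$ at $\omega$.

Therefore $N=\min\{n:\|x-v_n\|<2\varepsilon\}$ is almost surely finite and defines a random index. Since $F(x)$ is $\sigma$-stable, $v_N\in F(x)\cap B(x,2\varepsilon)$. ∎

## 4. Supplement: the two problems of [1]

Following [1, Definition 4.4], call $F$ *random sequentially upper semicontinuous* if it has the following property. Whenever $z_k\to x$ in $(G,\mathcal T_P)$ and $V$ is a $\mathcal T_P$-neighbourhood of $F(x)$, there are random indices $K_1<K_2<\cdots$ with $F(z_{K_l})\subseteq V$ for all large $l$. Every $\mathcal T_P$-upper semicontinuous map has this property, with $K_l=l$.

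Problem 4.2 of [1] asks whether Theorem 1 holds for $\mathcal T_P$-upper semicontinuous maps. It does.

**Theorem 3.** *Theorem 1 remains true with "random sequentially upper semicontinuous" in place of "$\mathcal T_c$-upper semicontinuous".*

*Proof.* Only Step 2 used semicontinuity, so it suffices to prove (3) again.

For each $i$, choose $w_i\in F(x)$ minimizing $P(\|y_i-w\|\ge\varepsilon)$ over $w\in F(x)$. The minimum is attained: given a minimizing sequence $(u_k)$, take $w_i=u_M$, where $M$ is the first $k$ with $\|y_i-u_k\|<\varepsilon$, and $M=1$ if there is none. Put $C_i=\{\|y_i-w_i\|\ge\varepsilon\}$. Then
$$\|y_i-w\|\ge\varepsilon\quad\text{on }C_i\qquad\text{for every }w\in F(x),\tag{5}$$
since otherwise $1_{C_i}w+1_{C_i^c}w_i\in F(x)$ would contradict minimality. Define
$$\delta(\omega)=\inf\big(\{1\}\cup\{\|x_i-x\|(\omega): i\ge1,\ \omega\in C_i\}\big).$$
Then (3) holds, and it remains to show that $D=\{\delta=0\}$ is null.

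Suppose $P(D)>0$. For $\omega\in D$, let $N_k(\omega)$ be the first $i$ with $\omega\in C_i$ and $\|x_i-x\|(\omega)<1/k$. Off $D$, let $N_k=1$. Put
$$z_k=1_Dx_{N_k}+1_{D^c}x,\qquad s_k=1_Dy_{N_k}+1_{D^c}w_1 .$$
Then $\|z_k-x\|<1/k$, and (S) gives $s_K\in F(z_K)$ for every random index $K$. By (5), $\|s_K-w\|\ge\varepsilon$ on $D$ for every $w\in F(x)$. Hence no $F(z_K)$ is contained in $F(x)+W$, where
$$W=\{u\in E:P(\|u\|\ge\varepsilon)<P(D)\}.$$
But $W$ is a $\mathcal T_P$-neighbourhood of $0$, because multiplication by $1/\varepsilon$ preserves convergence in probability. So $F(x)+W$ is a $\mathcal T_P$-neighbourhood of $F(x)$, contradicting the hypothesis. ∎

Applied to single-valued maps, Theorem 3 also gives a new proof of the noncompact Schauder theorem [4, Theorem 2.12].

Problem 4.5 of [1] asks whether the two semicontinuity hypotheses of Theorems 1 and 3 are equivalent for $\sigma$-stable maps. Exactly one implication holds, so Theorem 3 is strictly more general.

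**Proposition 4.** *Every $\mathcal T_c$-upper semicontinuous map on a $\sigma$-stable set is random sequentially upper semicontinuous. The converse fails, even under the remaining hypotheses of Theorem 1.*

*Proof.* Let $z_k\to x$ in $\mathcal T_P$, and let $V$ be a $\mathcal T_P$-neighbourhood of $F(x)$. It is also a $\mathcal T_c$-neighbourhood, so there is $\delta\in L^0_{++}$ with $F(z)\subseteq V$ whenever $\|z-x\|<\delta$. Let $K_l$ be the $l$-th index $k$ with $\|z_k-x\|<\delta$. It is almost surely finite, since a subsequence of $\|z_k-x\|$ tends to $0$ almost surely. Then $F(z_{K_l})\subseteq V$ for all $l$.

For the counterexample, take $\Omega=\mathbb N$ with $P(\{n\})=2^{-n}$, and $E=L^0=\mathbb R^{\mathbb N}$ with $\|z\|=|z|$. Here $\mathcal T_P$ is the product topology and $\mathcal T_c$ is the box topology. Let
$$G=[0,1]^{\mathbb N},\qquad F(z)=\prod_n[0,z(n)].$$
The set $G$ is $\sigma$-stable, $L^0$-convex and $\mathcal T_P$-compact, hence random sequentially compact. The map $F$ is $\sigma$-stable with closed $L^0$-convex values. Its graph is closed in the $\mathcal T_P$-compact space $G\times G$, so $F$ is $\mathcal T_P$-upper semicontinuous.

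The function $L(y)=\limsup_n|y(n)|\in[0,\infty]$ is constant on each ball of radius $r(n)=1/n$. Therefore
$$U=\{y: L(y)=0\ \text{ or }\ y(1)<\tfrac12+L(y)\}$$
is $\mathcal T_c$-open. It contains $F(x)$ for $x=(\tfrac12,\tfrac12,\dots)$. For $0<t\le\frac12$, let $x^t=(\tfrac12+t,\tfrac12,\tfrac12,\dots)$. Every ball about $x$ contains some $x^t$, yet
$$(\tfrac12+t,\,t,\,t,\dots)\in F(x^t)\setminus U.$$
So $F$ is not $\mathcal T_c$-upper semicontinuous at $x$. ∎

## References

1. Q. Tu, X. Mu, T. Guo, G. Yang, Y. Sun, *The random Kakutani fixed point theorem in random normed modules*, arXiv:2509.15649 (2025).
2. S. Kakutani, *A generalization of Brouwer's fixed point theorem*, Duke Math. J. 8 (1941), 457–459.
3. H. F. Bohnenblust, S. Karlin, *On a theorem of Ville*, in Contributions to the Theory of Games, Ann. of Math. Stud. 24, Princeton, 1950, 155–160.
4. T. Guo, Y. Wang, H.-K. Xu, G. Yuan, G. Chen, *A noncompact Schauder fixed point theorem in random normed modules and its applications*, Math. Ann. 391 (2025), 3863–3911.
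5. Q. Tu, X. Mu, T. Guo, G. Chen, *A new complete proof of the random Brouwer fixed point theorem and its implied consequences of unification*, arXiv:2507.08521 (2025).
6. S. Drapeau, M. Karliczek, M. Kupper, M. Streckfuß, *Brouwer fixed point theorem in $(L^0)^d$*, arXiv:1305.2890 (2013).
7. T. Guo, X. Mu, Q. Tu, *The relations among the notions of various kinds of stability and their applications*, Banach J. Math. Anal. 18 (2024), article 42.
8. A. Ponosov, *A counterexample to the stochastic version of the Brouwer fixed point theorem*, Russ. Univ. Rep. Math. 26 (2021), no. 134, 143–150.
9. T. Guo, X. Mu, Q. Tu, *The random KKM mapping principle and its applications*, arXiv:2611.18408 (2026).
10. T. Guo, X. Mu, E. Pasqualetto, Q. Tu, G. Yang, *Stable topology and stable compactness*, arXiv:2610.22185 (2026).
11. H. Nikaidô, *Convex Structures and Economic Theory*, Academic Press, 1968.
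12. J. Nash, *Non-cooperative games*, Ann. of Math. 54 (1951), 286–295.
13. K. Kuratowski, C. Ryll-Nardzewski, *A general theorem on selectors*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 13 (1965), 397–403.
14. J. E. Kelley, Jr., *The cutting-plane method for solving convex programs*, J. Soc. Indust. Appl. Math. 8 (1960), 703–712.
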